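# Sequentialization without splitting for polarized proof-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Donna, Guerrieri and Tortora de Falco proved a correctness theorem for polarized proof-structures whose output pars are all at the bottom. Such a structure is sequential exactly when its switching graphs are acyclic and have one more connected component than there are bottom and weakening nodes, and this can be tested on a single directed graph. We give a short, self-contained proof of their theorem in full generality. The output arcs partition the structure into trees, and a topological sort lists these trees in an order in which they can be attached to a growing proof. No splitting lemma is needed, and the construction takes linear time.

**Keywords:** linear logic, proof-net, sequentialization, polarization, topological sort

## 1 Introduction

Linear logic [9] lets us write proofs as graphs, called *proof-structures*, which forget the order of independent rules. A *correctness criterion* recognizes the graphs that come from proofs. The hard half of such a criterion is *sequentialization*, which has to recover an admissible order of the rules.

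For the multiplicative fragment without units, the Danos–Regnier criterion [3] asks every switching graph to be a tree. In multiplicative exponential linear logic (MELL), bottom and weakening nodes break connectivity. One may then ask for forests with one extra component for each such node. This property, written $\mathsf{ACC}_{\sharp\mathsf w}$, goes back to Fleury and Retoré [8]. It is necessary for sequentiality but not sufficient, and Di Donna and Tortora de Falco [5] studied restrictions that make it sufficient.

The main result of Di Donna, Guerrieri and Tortora de Falco [4, Theorem 21] concerns the restriction to *⅋ₒ-terminal polarized* proof-structures. For these, sequentiality is equivalent both to $\mathsf{ACC}_{\sharp\mathsf w}$ and to a property $\mathsf{ACC}_{\mathsf{i/o}}$ of one directed graph. Their proof, the only one we know, takes the structure apart from the bottom. It finds a suitably minimal terminal cut or tensor, shows that this node splits the structure, and shows that both parts satisfy the criterion again. This implication rests on nine lemmas [4, Lemma 18 and Appendix A.2]. A general splitting theorem, such as that of [7], does not directly replace them, since a splitting tensor can leave a bottom node alone on one side (Example 10).

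We prove the same theorem by building the derivation from the top. The output arcs form a forest, and the numerical part of $\mathsf{ACC}_{\mathsf{i/o}}$ singles out one of its trees. We start from that tree and attach the others in the order given by a topological sort. When a tree is reached, the input premises of its root are already available, so one rule attaches it. The graph is never modified and the criterion is never checked on a part of it. We also replace the study of sinks in partial functional graphs [4, Proposition 3 and Lemma 16] by a direct count of arcs.

Several ingredients are known. The definitions, the statement and the acyclicity half of Proposition 8 are those of [4]. Orienting arcs by polarity is due to Lamarche [11] and Laurent [13], and trees of tensors over axioms and boxes are the positive trees of Laurent's polarized nets [12, 13]. Growing a derivation from the axioms is the viewpoint of contractibility [2] and parsing [10]. Sequentializing by extending a partial order appears in [6], and listing an acyclic graph as a sequence of instructions is folklore. For intuitionistic multiplicative nets with unrestricted output pars, see [14] and, with units, [1]. Our contribution is the observation that, in the setting of [4], sorting the roots of the output forest is all that sequentialization requires. No result from these works is used in the proofs.

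**Outline.** Section 2 recalls untyped proof-structures and shows that the sequential ones satisfy $\mathsf{ACC}_{\sharp\mathsf w}$ (Proposition 5). Section 3 introduces polarities, derives $\mathsf{ACC}_{\mathsf{i/o}}$ from $\mathsf{ACC}_{\sharp\mathsf w}$ (Proposition 8), and gives the sorting argument (Proposition 9). These three implications form Theorem 11. Section 4 adds types.

## 2 Preliminaries: graphs and untyped proof-structures

Graphs are finite and directed, with loops and parallel arcs allowed. *Cycles* and *connected components* ignore the orientation, whereas *directed cycles* respect it. A *sink* is a node with no outgoing arc. We use two elementary facts.

- **(F1)** In an acyclic graph, the number of connected components is the number of nodes minus the number of arcs.
- **(F2)** The nodes of a graph with no directed cycle can be listed so that every arc points to an earlier node, starting from any prescribed sink.

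An arc is a *conclusion* of its tail and a *premise* of its head. It *comes from* a set of nodes if its tail is in that set.

**Definition 1.** A *ground-structure* $\mathcal G$ is a graph whose nodes are labelled as follows.

| label | ax | cut | 1, ⊥ | ⊗, ⅋ | ! | ?d | ? | • |
|---|---|---|---|---|---|---|---|---|
| premises | 0 | 2 | 0 | 2 | 0 | 1 | $k\ge0$ | 1 |
| conclusions | 2 | 0 | 1 | 1 | $\ge1$ | 1 | 1 | 0 |

One conclusion of each ! node is *principal*, and the others are *auxiliary*. A ? node is a ?w node if $k=0$ and a ?c node if $k\ge2$. The premises of the • nodes are the *conclusions* of $\mathcal G$, and the nodes other than • are its *links*. We write $\mathsf w(\mathcal G)$ for the set of ⊥ and ?w nodes.

A *proof-structure* $R$ consists of a ground-structure $\mathcal G_R$ and, for each ! node $n$ of $\mathcal G_R$, a proof-structure with as many conclusions as $n$, called the *box* of $n$. This definition is inductive, and the *depth* of $R$ is the maximal nesting of its boxes. A property of ground-structures is said to hold for $R$ if it holds for $\mathcal G_R$ and, recursively, for all boxes.

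The orderings of premises and conclusions play no role below, so we omit them.

**Definition 2.** The *sequential sets* of links of $\mathcal G_R$ are generated by three rules, where $\sqcup$ denotes a union of disjoint sets.

- **(leaf)** $\{n\}$ is sequential if $n$ is an ax node, a 1 node, or a ! node whose box is sequential.
- **(unary)** $X\sqcup\{n\}$ is sequential if $X$ is sequential and $n$ is a ⊥, ⅋, ?d or ? node all of whose premises come from $X$.
- **(binary)** $X\sqcup Y\sqcup\{n\}$ is sequential if $X$ and $Y$ are sequential and $n$ is a cut or ⊗ node with one premise coming from $X$ and the other from $Y$.

The proof-structure $R$ is *sequential* if the set of all links of $\mathcal G_R$ is sequential.

**Remark 3.** By induction, a sequential set $X$ is *closed*: every premise of a link in $X$ comes from $X$. A closed set determines a proof-structure, obtained by keeping its links with their boxes and conclusions, and ending each arc that leaves the set in a • node. On these proof-structures, the three rules respectively create a single link, add a link below one structure, and join two disjoint structures by a link. These are the clauses of [4, Definition 6], so the two definitions of sequentiality agree.

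**Definition 4.** A *switching* $\varphi$ of $\mathcal G$ chooses one premise of each ⅋ and ?c node. Deleting the other premises of these nodes gives the *switching graph* $\mathcal G^\varphi$. We write $\mathcal G\models\mathsf{ACC}_{\sharp\mathsf w}$ if every $\mathcal G^\varphi$ is acyclic and has $\sharp\mathsf w(\mathcal G)+1$ connected components.

**Proposition 5.** *If $R$ is sequential, then $R\models\mathsf{ACC}_{\sharp\mathsf w}$.*

*Proof.* A ! node can enter a sequential set only through (leaf). So the boxes are sequential, and they satisfy $\mathsf{ACC}_{\sharp\mathsf w}$ by induction on the depth.

Fix a switching $\varphi$ of $\mathcal G=\mathcal G_R$. We show by induction that each sequential set $X$ induces in $\mathcal G^\varphi$ an acyclic graph with $\sharp(X\cap\mathsf w(\mathcal G))+1$ components. This is clear for (leaf). In the other two rules, closedness implies that the only new arcs are the premises of $n$ present in $\mathcal G^\varphi$. In (unary), $n$ is a new isolated node if $n\in\mathsf w(\mathcal G)$, and otherwise it is attached by exactly one arc. In (binary), $n$ joins a component of $X$ to a component of $Y$. Both rules therefore preserve the claim.

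Finally, each • node is attached to a link by one arc, which affects neither acyclicity nor the number of components. ∎

## 3 Polarized proof-structures

We now label arcs by two polarities and prove the remaining implications.

**Definition 6.** A ground-structure is *polarized* if each arc is labelled i (*input*) or o (*output*) so that every node matches a row of the table below. The two premises of a node may occur in either order. The last column refers to Definition 7.

| class | node | premises | conclusions | outdegree in $\mathcal G^{\mathsf{i/o}}$ |
|---|---|---|---|---|
| positive | ax | none | o, i | 1 |
| positive | 1 | none | o | 1 |
| positive | ! | none | o (principal), i, …, i | 1 |
| positive | ⊗ₒ | o, o | o | 1 |
| negative | ⊥ | none | i | 0 |
| negative | ? | i, …, i ($k$ times) | i | $k$ |
| negative | ⅋ᵢ | i, i | i | 2 |
| negative | intuitionistic ?d | i | i | 1 |
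| negative | classical ?d | o | i | 0 |
| negative | ⊗ᵢ | o, i | i | 1 |
| negative | cut | o, i | none | 1 |
| neither | ⅋ₒ | o, i | o | 1 |
| neither | input • | i | none | 1 |
| neither | output • | o | none | 0 |

We write $\mathsf{d_c}(\mathcal G)$ for the set of classical ?d nodes and $\mathsf o(\mathcal G)$ for the set of output • nodes. We call $\mathcal G$ *⅋ₒ-terminal* if the head of the conclusion of each ⅋ₒ node is a ⅋ₒ or • node.

**Definition 7.** Let $\mathcal G$ be polarized. The graph $\mathcal G^{\mathsf{i/o}}$ is obtained by deleting the input premises of the ⅋ₒ nodes and reversing all other input arcs. We write $\mathcal G\models\mathsf{ACC}_{\mathsf{i/o}}$ if $\mathcal G^{\mathsf{i/o}}$ has no directed cycle and
$$\sharp\mathsf{d_c}(\mathcal G)+\sharp\mathsf o(\mathcal G)=1.$$

The arcs leaving a node in $\mathcal G^{\mathsf{i/o}}$ are thus its output conclusions and its undeleted input premises. This gives the last column of the table.

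**Proposition 8.** *Let $\mathcal G$ be a polarized ground-structure. If $\mathcal G\models\mathsf{ACC}_{\sharp\mathsf w}$, then $\mathcal G\models\mathsf{ACC}_{\mathsf{i/o}}$.*

*Proof.* In $\mathcal G^{\mathsf{i/o}}$, all premises of a ⅋ᵢ or ?c node leave that node, and a ⅋ₒ node retains only one premise. A directed cycle of $\mathcal G^{\mathsf{i/o}}$ would therefore use at most one premise of each ⅋ and ?c node. It would then be a cycle of some switching graph, which is impossible.

Now let $\varphi$ choose the output premise of every ⅋ₒ node. Up to orientation, $\mathcal G^\varphi$ is obtained from $\mathcal G^{\mathsf{i/o}}$ by keeping just one outgoing arc at each ⅋ᵢ and ?c node. By the table, the nodes in $\mathsf w(\mathcal G)\sqcup\mathsf{d_c}(\mathcal G)\sqcup\mathsf o(\mathcal G)$ then have outdegree 0, and all others have outdegree 1. Hence, by (F1),
$$\sharp\mathsf w(\mathcal G)+1=\sharp\text{nodes}(\mathcal G^\varphi)-\sharp\text{arcs}(\mathcal G^\varphi)=\sharp\mathsf w(\mathcal G)+\sharp\mathsf{d_c}(\mathcal G)+\sharp\mathsf o(\mathcal G).\qquad∎$$

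We come to sequentialization.

**Proposition 9.** *Let $R$ be a ⅋ₒ-terminal polarized proof-structure. If $R\models\mathsf{ACC}_{\mathsf{i/o}}$, then $R$ is sequential.*

*Proof.* By induction on the depth, the boxes are sequential. Let $\mathcal G=\mathcal G_R$, let $W$ be the set of its positive and negative links, and let $H$ be the subgraph of $\mathcal G^{\mathsf{i/o}}$ induced by $W$. Since $\mathcal G$ is ⅋ₒ-terminal, every premise of a link in $W$ comes from $W$. In particular, the output premises come from positive links.

*The trees.* Each link has at most one output conclusion, and $H$ has no directed cycle. So the output arcs of $H$ form a forest on $W$, with each tree directed towards its root. Let $T(n)$ be the set of nodes of the subtree rooted at $n$. If $p$ is positive, then $T(p)$ is sequential, by induction on its size. Indeed, either $p$ is an ax, 1 or ! node and (leaf) applies, or $p$ is a ⊗ₒ node and (binary) applies to its two subtrees.

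*The first root.* The roots of the forest are the negative links and the positive links whose output conclusion leaves $W$. There are $\sharp\mathsf o(\mathcal G)$ roots of the second kind. To see this, note that the nodes outside $W$ have one output premise for each ⅋ₒ node and one for each output • node, and that those not coming from $W$ are exactly the conclusions of the ⅋ₒ nodes. Since $\sharp\mathsf{d_c}(\mathcal G)+\sharp\mathsf o(\mathcal G)=1$, exactly one root $r_0$ is positive or a classical ?d node. In both cases $r_0$ is a sink of $H$. The set $T(r_0)$ is sequential: we have just proved this if $r_0$ is positive, and otherwise (unary) applies to $r_0$ and its one subtree.

*The other roots.* By (F2), list $W$ starting from $r_0$ so that every arc of $H$ points to an earlier link. Let $r_0,r_1,\dots,r_k$ be the roots in this order, and put
$$X_j=T(r_0)\sqcup\dots\sqcup T(r_j).$$
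We show by induction on $j$ that $X_j$ is sequential, the case $j=0$ being settled. For $j\ge1$, the root $r_j$ is negative and is not a classical ?d node.

Every input premise of $r_j$ comes from $X_{j-1}$. Indeed, its tail $m$ lies in some $T(r_i)$, so $H$ contains the arc $r_j\to m$ followed by a possibly empty directed path from $m$ to $r_i$. This forces $i<j$. Two cases remain.

- If $r_j$ is a ⊥, ?, ⅋ᵢ or intuitionistic ?d node, all its premises are input. Then $X_j=X_{j-1}\sqcup\{r_j\}$, and (unary) applies.
- If $r_j$ is a cut or ⊗ᵢ node, it has one input premise and one output premise, whose tail $p$ is positive. Then $X_j=X_{j-1}\sqcup T(p)\sqcup\{r_j\}$, and (binary) applies.

Thus $W=X_k$ is sequential.

*The output pars.* The remaining links are the ⅋ₒ nodes, whose input premises come from $W$. As the output arcs form no directed cycle, we can add these nodes by (unary), each one after the tail of its output premise. ∎

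**Example 10.** We run the construction on the proof-structure of [4, Figure 6], whose conclusions are $A$, $A\otimes\bot$ and $(A^\perp ⅋ A^\perp)\otimes1$. It has two axioms $\alpha$ and $\beta$, a ⊥ node $b$ and a 1 node $u$. A tensor $t$ joins the $A$ of $\alpha$ to $b$, a par $q$ joins the two occurrences of $A^\perp$, and a tensor $s$ joins $q$ to $u$. Label the arcs of type $A$ or $1$ as output and all others as input. The arcs of $H$ are
$$u\to s\to q\to\alpha\to t\to b\qquad\text{and}\qquad q\to\beta.$$
The sorted trees are $\{\beta\}$, $\{b\}$, $\{\alpha,t\}$, $\{q\}$, $\{u,s\}$. The derivation therefore starts from $\beta$, applies the ⊥ rule, takes a tensor with $\alpha$, applies the ⅋ rule, and takes a tensor with $u$.

The tensor $t$ is terminal and splits the structure. Yet it cannot be the last rule, because one side would consist of $b$ alone. The sort never has to consider this possibility.

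**Theorem 11** ([4, Theorem 21])**.** *For every ⅋ₒ-terminal polarized proof-structure $R$,*
$$R\models\mathsf{ACC}_{\sharp\mathsf w}\iff R\models\mathsf{ACC}_{\mathsf{i/o}}\iff R\text{ is sequential}.$$

*Proof.* Apply Proposition 8 to the ground-structures at all depths, then Proposition 9, then Proposition 5. ∎

**Remark 12.** It is observed in [4, Remark 22] that these conditions can be *checked* in linear time. The proof of Proposition 9 also *constructs* a derivation in linear time, represented as a tree of rule instances labelled by links. For each ground-structure it needs one topological sort, one traversal of the forest and one pass through the ⅋ₒ nodes.

## 4 The typed setting

In a proof-structure of MELL, the arcs carry formulae that match the rule of each link. In particular, auxiliary conclusions have types of the form $?A$, and a box has the conclusions required by the promotion rule.

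**Remark 13.** Read a sequential set as the sequent formed by the types of the arcs that leave it. Up to exchange, the rules of Definition 2 then become the rules of the sequent calculus. So a typed proof-structure is sequential exactly when it comes from a sequent calculus proof.

For example, the classical polarized fragment $\mathsf{MELL}_{pol}$ has the following negative and positive formulae, where $Z$ ranges over negative atoms:
$$N::=Z\mid\bot\mid N⅋N\mid{?P},\qquad P::=Z^\perp\mid1\mid P\otimes P\mid{!N}.$$
Labelling positive arcs o and negative arcs i gives a polarized proof-structure with no ⅋ₒ node. Theorem 11 then yields Laurent's criterion [13] in the form of [4, Corollary 29].

**Corollary 14.** *A proof-structure of $\mathsf{MELL}_{pol}$ comes from a sequent calculus proof if and only if it satisfies $\mathsf{ACC}_{\sharp\mathsf w}$, if and only if it satisfies $\mathsf{ACC}_{\mathsf{i/o}}$.*

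Since the statement of Theorem 11 is unchanged, its proof can also be substituted wherever [4] invokes that theorem, notably for the fragment VMELL.

**Conclusions.** Each hypothesis of Proposition 9 has a visible role. Directed acyclicity provides the forest and the order of its roots. The equation $\sharp\mathsf{d_c}+\sharp\mathsf o=1$ provides the unique tree from which to start. The ⅋ₒ-terminal condition keeps pars out of the trees, so that each positive tree is a proof on its own.
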